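\documentclass[a4paper,11pt]{amsart}
\usepackage[OT2,OT1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{--}
\numberwithin{equation}{section}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\QZ}{\IQ/\IZ}
\newcommand{\cO}{\mathcal O}
\newcommand{\TT}{\mathrm{T}}
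\newcommand{\Tell}{\mathrm{T}_\ell}
\newcommand{\Vell}{\mathrm{V}_{\!\ell}}
\newcommand{\hotimes}{\mathbin{\widehat\otimes}}
\newcommand{\Shadiv}{\Sha^0_{\mathrm{div}}}

\title[Fixed points and the second Tate--Shafarevich group]{Fixed points and the second Tate--Shafarevich group of a 1--motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Jossen's results on Tate--Shafarevich groups of 1--motives in degree 2, and correct one of them. An elementary fixed point lemma replaces the Lie algebra cohomology behind his finiteness and duality theorem. The perfectness asserted in that theorem is false: we give a counterexample over $\IQ$ and prove a perfect duality with a corrected group in degree 0. A single matrix identity yields both a semiabelian variety with infinite $\Sha^2$ and the link with Leopoldt's conjecture.
\end{abstract}

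\maketitle

\section*{Introduction and overview}

Let $M=[u:Y\to G]$ be a 1--motive over a number field $k$, and let $M^\vee$ be its dual. The classes in $H^i(k,M)$ which vanish at every place of $k$ form the Tate--Shafarevich group $\Sha^i(k,M)$. Harari and Szamuely developed the duality theory of these groups, and asked whether $\Sha^2(k,M)$ is always finite (\cite{HS05}, Remark 4.13). Jossen showed in \cite{Jos13} that it is not, and that the question is hard already for split tori.

\begin{mainthm}[Jossen]\label{Thm:1}
For a suitable semiabelian variety $G$ over $\IQ$, the group $\QZ$ embeds into $\Sha^2(\IQ,G)$.
\end{mainthm}

\begin{mainthm}[Jossen]\label{Thm:2}
If Leopoldt's conjecture fails for $k$ at some prime, then $\Sha^2(k,M)$ is infinite for some 1--motive $M=[\IZ^r\to\IG_m^s]$ over $k$.
\end{mainthm}

Most of \cite{Jos13} is devoted to its Theorem 3. That theorem provides a pairing between $\Sha^0(k,M)$ and $\Sha^2(k,M^\vee)$, and asserts that both groups are finite and that the pairing is perfect under the following hypothesis.
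\begin{itemize}
\item[(H)] $G$ is an abelian variety or a torus, and $\End_{\overline k}(G)\otimes\IQ$ is a product of division algebras.
\end{itemize}
Our main purpose is a simple proof of this theorem. One of its assertions, the perfectness, cannot be proved as stated, because it is false. To repair it we enlarge $\Sha^0(k,M)$ to the group of classes which are everywhere locally divisible:
$$\Shadiv(k,M):=\{x\in H^0(k,M)\mid x_v\in nH^0(k_v,M)\text{ for all places $v$ and all }n\geq1\}.$$

\begin{mainthm}\label{Thm:3}
Let $M=[u:Y\to G]$ be a 1--motive over $k$, and put $Z:=\ker u$.
\begin{enumerate}
\item[(a)] The group $\Sha^0(k,M)$ is finite, and there is a natural pairing
\begin{equation}
\Sha^0(k,M)\times\Sha^2(k,M^\vee)\to\QZ\tag{$\ast$}
\end{equation}
with trivial left kernel. For $G=0$ it is the Poitou--Tate pairing.
\item[(b)] Assume \textup{(H)}. Then $\Sha^2(k,M^\vee)$ is finite, $\Shadiv(k,M)$ is a subgroup of the finite group $H^1(k,Z)$, and $(\ast)$ extends to a perfect pairing
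$$\Shadiv(k,M)\times\Sha^2(k,M^\vee)\to\QZ.$$
\end{enumerate}
\end{mainthm}

Under (H), the right kernel of $(\ast)$ is therefore dual to $\Shadiv(k,M)/\Sha^0(k,M)$. If $Y$ is constant or $u$ is injective, then $H^1(k,Z)=0$ and all these groups vanish. In general the correction cannot be avoided.

\begin{mainthm}\label{Thm:4}
There is a 1--motive $M=[Y\to\IG_m]$ over $\IQ$ with $\Sha^0(\IQ,M)=0$ and $\Sha^2(\IQ,M^\vee)\cong\IZ/2\IZ$. In particular, \textup{(H)} does not imply that $(\ast)$ is perfect.
\end{mainthm}

Apart from the assertion refuted by Theorem \ref{Thm:4}, everything stated in the three main theorems of \cite{Jos13} is proved below. No result of that paper is used.

The only earlier proof known to us of the finiteness in (b) is that of \cite{Jos13}, \S\S3--4. It determines the Kummer part of the Lie algebra of the Galois image on $\Vell M$ by a theorem of Ribet type, and computes a Lie algebra cohomology group using Serre's vanishing theorem. Lazard's comparison theorem then bounds the rank of $\Sha^1(k,\Tell M)$. The torsion requires a second argument (\emph{loc.\ cit.}, \S5), which builds on \cite{Jos10}. We replace all of this by Lemma \ref{Lem:Fix}, a computation with triangular block matrices which treats rank and torsion at once. Its two hypotheses come from theorems of Bogomolov and Faltings about $G$ alone, and both theorems already underlie the earlier proof.

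Several ideas are borrowed. The reduction to the Tate module in section \ref{Sec:Pairing} follows \cite{Jos13}, \S2; see also \cite{HS05}, \S5. The use of Chebotarev's theorem to pass from places to single Galois elements is due to Serre and Tate \cite{Ser64}. Homotheties are a standard tool in Kummer theory and in the problem of detecting linear dependence (\cite{Rib79}, \cite{BGK05}). The closest precursor of Lemma \ref{Lem:Fix} is the criterion in terms of linear forms in \cite{Jos10}, \S4, and exploiting (H) on singular homology is an idea from \cite{Jos13}, \S4. Theorem \ref{Thm:1} rests, as in \cite{Jos13}, on the trace zero construction of Jossen and Perucca \cite{JP10}. What we add there is a uniform local verification, which also gives Theorem \ref{Thm:2}.

\medskip
\noindent{\bf Overview:} Sections \ref{Sec:Kummer} and \ref{Sec:Pairing} set up the Kummer map and the pairing, and prove part (a) of Theorem \ref{Thm:3}. Section \ref{Sec:Fix} contains the fixed point lemma, from which part (b) is deduced in section \ref{Sec:Finite}. Theorem \ref{Thm:4} is proved in section \ref{Sec:Counter}, and Theorems \ref{Thm:1} and \ref{Thm:2} in section \ref{Sec:Infinite}. The last section weakens (H) and answers two questions from \cite{Jos13}.

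\tableofcontents

\section{About 1--motives and their Kummer maps}\label{Sec:Kummer}

This section collects standard facts on 1--motives (\cite{Del74}, \S10 and \cite{HS05}, \S1) and describes the group $H^0(k,M)$. Throughout the paper $k$ is a number field, $\Gamma:=\Gal(\overline k|k)$, and $\ell$ is a prime number. At archimedean places cohomology is modified in the sense of Tate. For a commutative group $B$ we put $B^\wedge:=\varprojlim B/nB$ and $B\hotimes\IZ_\ell:=\varprojlim B/\ell^iB$.

\begin{para}\label{Par:Torsion}
A 1--motive $M=[u:Y\to G]$ is a complex in degrees $-1$ and $0$, with $Y$ a Galois lattice and $G$ a semiabelian variety. It gives rise to finite Galois modules
$$M[n]:=\frac{\{(y,P)\in Y\times G(\overline k)\mid u(y)=nP\}}{\{(ny,u(y))\mid y\in Y\}},$$
with surjections $M[mn]\to M[n]$ and injections $M[n]\to M[mn]$. The modules $M[n]$ and $M^\vee[n]$ are naturally Cartier dual, and the surjections for $M$ are dual to the injections for $M^\vee$. We write
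$$\TT M:=\varprojlim M[n]=\prod_\ell\Tell M\qquad\text{and}\qquad\Vell M:=\Tell M\otimes_{\IZ_\ell}\IQ_\ell.$$
The $\IZ_\ell$--module $\Tell M$ is free of finite rank and unramified at almost all places, and there is an exact sequence
\begin{equation}\label{Eq:Weight}
0\to\Tell G\to\Tell M\to Y\otimes\IZ_\ell\to0.
\end{equation}
\end{para}

\begin{para}
Let $K$ be $k$ or one of its completions. The triangle $M[n]\to M\xrightarrow{n}M$ gives exact sequences
$$0\to H^{i-1}(K,M)/n\to H^i(K,M[n])\to H^i(K,M)[n]\to0.$$
Continuous $H^1$ commutes with inverse limits of finite modules, so for $i=1$ we obtain an exact sequence
\begin{equation}\label{Eq:Lim}
0\to H^0(K,M)^\wedge\to H^1(K,\TT M)\to\varprojlim H^1(K,M)[n]
\end{equation}
whose last term is torsion free. We call $\delta:H^0(K,M)\to H^1(K,\TT M)$ the Kummer map, and write $\delta_\ell$ for its $\ell$--adic component. The groups $H^1(K,M)$ and $H^2(K,M)$ are torsion, so for $i=2$ the direct limit gives
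\begin{equation}\label{Eq:Colim}
\varinjlim H^2(K,M[n])\cong H^2(K,M).
\end{equation}
\end{para}

\begin{para}\label{Par:Z}
Put $Z:=\ker u$. The cohomology modules of the complex $Y\to G(\overline k)$ are $Z$ and $G(\overline k)/u(Y)$, whence an exact sequence
$$0\to H^1(k,Z)\to H^0(k,M)\to G(\overline k)/u(Y).$$
The group $H^1(k,Z)$ is finite because $Z$ is a lattice. For any field $K\supseteq k$, the group $G(\overline k)/u(Y)$ injects into $G(\overline K)/u(Y)$. So a class in $H^0(k,M)$ which vanishes over a finite extension of $k$, or at one finite place, lies in $H^1(k,Z)$.
\end{para}

\begin{prop}\label{Pro:H0}
The group $H^0(k,M)$ is the direct sum of a finite group and a free abelian group.
\end{prop}

\begin{proof}
A commutative group has this form if and only if it has a free subgroup of finite index. This property passes to subgroups. It passes to quotients by finitely generated subgroups, as these involve only finitely many basis vectors. It also passes from $B'$ to $B\supseteq B'$ when $B/B'$ is finitely generated, since $B$ then contains some $B'\oplus\IZ^r$ with finite index.

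Let $k'|k$ be a finite extension splitting the torus of $G$. The group $k'^\ast$ has the property, because the units are finitely generated and the principal fractional ideals form a free group. By the Mordell--Weil theorem $G(k')$ has it too, hence so do $G(k)$ and $G(k)/u(Y^\Gamma)$. The last group is a subgroup of $H^0(k,M)$, and its index is finite because $H^1(k,Y)$ is finite.
\end{proof}

\begin{cor}\label{Cor:Kummer}
The map $\delta:H^0(k,M)\to H^1(k,\TT M)$ is injective, and its image contains all torsion elements. If $x\in H^0(k,M)$ has infinite order, so has $\delta_\ell(x)$ for every $\ell$.
\end{cor}

\begin{proof}
A free abelian group $B$ injects into each $B\hotimes\IZ_\ell$, and $B^\wedge$ is torsion free. A finite group is its own completion. Now apply \eqref{Eq:Lim}.
\end{proof}

\section{Construction of the pairing}\label{Sec:Pairing}

In this section $M$ is an arbitrary 1--motive over $k$. We use the Poitou--Tate theorem in the following form (\cite{Mil06}, Theorem I.4.10). For a finite Galois module $F$ with Cartier dual $F'$, the groups $\Sha^1(k,F)$ and $\Sha^2(k,F')$ are finite and in natural perfect duality, and every class in $H^2(k,F')$ vanishes at almost all places.

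\begin{prop}\label{Pro:Duality}
The profinite group $\Sha^1(k,\TT M)=\prod_\ell\Sha^1(k,\Tell M)$ is naturally the Pontryagin dual of the discrete group $\Sha^2(k,M^\vee)$.
\end{prop}

\begin{proof}
Inverse limits are left exact, so $\Sha^1(k,\TT M)=\varprojlim\Sha^1(k,M[n])$. The dual of this group is $\varinjlim\Sha^2(k,M^\vee[n])$. Now $\Sha^2(k,M^\vee[n])$ is the kernel of
$$H^2(k,M^\vee[n])\to\bigoplus_vH^2(k_v,M^\vee[n]).$$
Direct limits are exact and commute with direct sums, so \eqref{Eq:Colim} identifies the limit of these kernels with $\Sha^2(k,M^\vee)$.
\end{proof}

\begin{para}\label{Par:Pairing}
By \eqref{Eq:Lim}, the kernel of the Kummer map over $k_v$ is $\bigcap_nnH^0(k_v,M)$. Therefore
\begin{equation}\label{Eq:Div}
\Shadiv(k,M)=\delta^{-1}\big(\Sha^1(k,\TT M)\big).
\end{equation}
Composing the duality of Proposition \ref{Pro:Duality} with $\delta$, we get a pairing
\begin{equation}\label{Eq:Pairing}
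\Shadiv(k,M)\times\Sha^2(k,M^\vee)\to\QZ,
\end{equation}
natural in $M$. We define $(\ast)$ to be its restriction to $\Sha^0(k,M)$.
\end{para}

\begin{proof}[Proof of Theorem \ref{Thm:3}\,\textup{(a)}]
The group $\Sha^0(k,M)$ is finite by \ref{Par:Z}, and the left kernel of $(\ast)$ is trivial because $\delta$ is injective. If $G=0$, then $H^0(k,M)=H^1(k,Y)$ and $M^\vee$ is the torus with character group $Y$. Up to the choice of a sign, $\delta$ is then induced by the maps $Y\to Y/nY$, which are dual to the inclusions $M^\vee[n]\to M^\vee$. The Poitou--Tate pairing for finitely generated modules (\cite{Mil06}, Theorem I.4.20) is natural with respect to these maps, so it agrees with $(\ast)$.
\end{proof}

\section{A fixed point lemma}\label{Sec:Fix}

The following lemma is the heart of the paper. It involves no arithmetic. We write $W^\ast$ for the dual of a vector space $W$.

\begin{lem}\label{Lem:Fix}
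Let $W\subseteq V$ be finite dimensional $\IQ_\ell$--vector spaces, and let $L\subseteq\GL(V)$ be a compact subgroup such that $(g-1)V\subseteq W$ for all $g\in L$. Suppose that
\begin{enumerate}
\item some $h\in L$ acts on $W$ as a scalar $\lambda\in\IZ_\ell^\ast$ of infinite order, and
\item some $\psi\in W^\ast$ is cyclic, meaning that the forms $\psi\circ g$ with $g\in L$ span $W^\ast$.
\end{enumerate}
Let $C=e+T$ be a coset of a finitely generated $\IZ_\ell$--submodule $T$ of $V$. If each element of $L$ fixes a point of $C$, then some point of $C$ is fixed by all of $L$.
\end{lem}

\begin{proof}
The map $h-1$ sends $V$ to $W$ and is invertible on $W$, so $V=W\oplus U$ with $U:=\ker(h-1)$. In this decomposition we have, for $g\in L$,
$$g=\begin{pmatrix}a_g&b_g\\0&1\end{pmatrix},\qquad
h=\begin{pmatrix}\lambda&0\\0&1\end{pmatrix},\qquad
hgh^{-1}g^{-1}=\begin{pmatrix}1&(\lambda-1)b_g\\0&1\end{pmatrix}.$$
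Let $B\subseteq\Hom(U,W)$ be the $\IQ_\ell$--span of the $b_g$. The space of invariants $V^L$ is contained in $U$, and is the common kernel of the elements of $B$. From $a_gb_{g'}=b_{gg'}-b_g$ we see that $a_gB\subseteq B$.

\medskip
\noindent{\bf Claim.} \emph{For every $b\in B$, the graph $\{(bz,z)\mid z\in U\}$ meets $C$.}

\medskip
The elements $b'\in B$ with $\left(\begin{smallmatrix}1&b'\\0&1\end{smallmatrix}\right)\in L$ form a closed subgroup of $B$, hence a $\IZ_\ell$--submodule. By the commutator formula it spans $B$, so it is a neighbourhood of $0$. Choose $m\geq1$ with $\lambda^m$ so close to $1$ that this neighbourhood contains $(1-\lambda^m)b$. Then $L$ contains
$$\begin{pmatrix}1&(1-\lambda^m)b\\0&1\end{pmatrix}h^m=\begin{pmatrix}\lambda^m&(1-\lambda^m)b\\0&1\end{pmatrix}.$$
As $\lambda^m\neq1$, the fixed space of this element is exactly the graph of $b$. The claim follows.

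\medskip
Suppose now that $C\cap V^L$ is empty, so that in $V/V^L=W\oplus U/V^L$ the image of $e$ is not in the image of $T$. The image of $T$ is the $\IZ_\ell$--span of part of a basis. A suitable multiple of a coordinate is therefore a linear form $\pi=(\psi,\varphi)\in W^\ast\oplus(U/V^L)^\ast$ with
$$\pi(T)\subseteq\IZ_\ell\qquad\text{and}\qquad\pi(e)\notin\IZ_\ell.$$
These conditions are open in $\pi$. The cyclic forms make up a Zariski open subset of $W^\ast$, which is nonempty by (2) and hence $\ell$--adically dense. So we may assume that $\psi$ is cyclic.

Let $z\in U$ satisfy $\psi(bz)=0$ for all $b\in B$. Then $\psi(a_gbz)=0$ for all $g$ and $b$, so $bz=0$ for all $b$, that is, $z\in V^L$. The subspace $\psi\circ B$ of $(U/V^L)^\ast$ is therefore the whole space, and we can write $\varphi=-\psi\circ b$ with $b\in B$. Now $\pi$ vanishes on the graph of $b$ and nowhere on $C$, contrary to the claim.
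\end{proof}

\section{Finiteness and duality}\label{Sec:Finite}

In this section we finish the proof of Theorem \ref{Thm:3}. It follows quickly from the case of a constant lattice, which is the following statement (compare \cite{Jos13}, Lemma 5.2).

\begin{thm}\label{Thm:Vanishing}
Let $M=[Y\to G]$ be a 1--motive over $k$ satisfying \textup{(H)}, with $Y$ constant. Then $\Sha^1(k,\Tell M)=0$ for every $\ell$.
\end{thm}

\begin{para}\label{Par:Inputs}
We need two theorems on an abelian variety $A$ over $k$. By Bogomolov (\cite{Bog80}, Corollaire 1), the image of $\Gamma$ in $\GL(\Vell A)$ contains an open subgroup of the scalars $\IZ_\ell^\ast$. By Faltings (\cite{Fal83}, S\"atze 3 and 4), the representation $\Vell A$ is semisimple and $\End_\Gamma(\Vell A)=\End_k(A)\otimes\IQ_\ell$.
\end{para}

\begin{lem}\label{Lem:Cyclic}
If $G$ satisfies \textup{(H)}, then the action of $\Gamma$ on $W:=\Vell G$ satisfies conditions \textup{(1)} and \textup{(2)} of Lemma \ref{Lem:Fix}.
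\end{lem}

\begin{proof}
A torus satisfying (H) has dimension at most $1$, so (2) is clear. An open subgroup of $\Gamma$ acts on $W$ by the cyclotomic character, which gives (1).

Let $G$ be an abelian variety. Then (1) is Bogomolov's theorem. For (2), embed $\overline k$ in $\IC$ and put $R:=\End_{\overline k}(G)\otimes\IQ$. This algebra acts faithfully on $H^1(G(\IC),\IQ)$, so we can choose a class $\psi$ having a nonzero component for each simple factor of $R$. As these factors are division algebras, the map $f\mapsto\psi\circ f$ is injective on $R$. Tensoring with $\IQ_\ell$, we get a form $\psi\in W^\ast$ such that $f\mapsto\psi\circ f$ is injective on $R\otimes\IQ_\ell$.

The common kernel of the forms $\psi\circ g$ with $g\in\Gamma$ is a subrepresentation of $W$. By Faltings's theorem it is the image of some $f\in R\otimes\IQ_\ell$. Then $\psi\circ f=0$, so $f=0$, and $\psi$ is cyclic.
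\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Vanishing}]
Put $T:=\Tell M$, and let $c:\Gamma\to T$ be a continuous cocycle whose class lies in $\Sha^1(k,T)$. Let $\Gamma$ act on $V:=\Vell M\oplus\IQ_\ell e$ by $ge=e+c(g)$. This action preserves $C:=e+T$. The cocycle $c$ is a coboundary on a subgroup of $\Gamma$ precisely when that subgroup fixes a point of $C$. So every decomposition group fixes a point of $C$.

Let $g\in\Gamma$. The action on the finite set $C/\ell^iT$ factors through a finite quotient of $\Gamma$, and by Chebotarev's theorem the image of $g$ there comes from a decomposition group. Hence the decreasing compact sets $\{x\in C\mid gx-x\in\ell^iT\}$ are nonempty, and $g$ fixes a point $e+t$ of $C$.

Since $Y$ is constant, \eqref{Eq:Weight} shows that $g-1$ maps $\Vell M$ into $W:=\Vell G$. It also kills $e+t$, so it maps all of $V$ into $W$. By Lemma \ref{Lem:Cyclic}, we may apply Lemma \ref{Lem:Fix} to the image of $\Gamma$ in $\GL(V)$. Thus $\Gamma$ fixes a point of $C$, and $c$ is a coboundary.
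\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:3}\,\textup{(b)}]
Choose a finite extension $k'|k$ over which $Y$ is constant. By Theorem \ref{Thm:Vanishing}, every element of $\Sha^1(k,\TT M)$ restricts to zero over $k'$. It is therefore killed by $[k':k]$, and lies in the image of $\delta$ by Corollary \ref{Cor:Kummer}. In view of \eqref{Eq:Div}, the map
$$\delta:\Shadiv(k,M)\to\Sha^1(k,\TT M)$$
is an isomorphism. The Kummer map over $k'$ is injective as well, so the elements of $\Shadiv(k,M)$ vanish over $k'$. By \ref{Par:Z} they lie in the finite group $H^1(k,Z)$. Proposition \ref{Pro:Duality} now says that \eqref{Eq:Pairing} is a perfect pairing of finite groups.
\end{proof}

\section{A 1--motive with a degenerate pairing}\label{Sec:Counter}

In this section we prove Theorem \ref{Thm:4}. The failure of perfectness is checked directly with Brauer groups, independently of the previous sections.

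\begin{para}
Let $k':=\IQ(\sqrt5,\sqrt{13})$, let $\Delta\cong(\IZ/2\IZ)^2$ be its Galois group, and let $d_v$ be its local degree at a place $v$ of $\IQ$. Neither of $5$ and $13$ is a square modulo the other, so $d_5=d_{13}=4$. All other places are unramified, and so have $d_v\leq2$. The prime $q:=131$ is congruent to $1$ modulo $65$. Hence $d_q=1$, and $q$ is a $2^i$--th power in $\IQ_5$ and in $\IQ_{13}$ for every $i$. Consider
$$M:=[u:\IZ[\Delta]\to\IG_m],\qquad u(\sigma)=q\quad\text{for all }\sigma\in\Delta.$$
This 1--motive satisfies (H). Its dual is $M^\vee=[\IZ\to\mathrm R_{k'|\IQ}\IG_m]$, where $1$ is sent to $q$.
\end{para}

\begin{proof}[Proof of Theorem \ref{Thm:4}]
A permutation lattice has trivial $H^1$, and its invariants are spanned by the orbit sums. Therefore
$$H^0(\IQ,M)=\IQ^\ast/q^{4\IZ}\qquad\text{and}\qquad H^0(\IQ_p,M)=\IQ_p^\ast/q^{d_p\IZ}.$$
Localisation at $5$ is injective, so $\Sha^0(\IQ,M)=0$.

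For $K=\IQ$ and $K=\IQ_v$ there is an exact sequence
$$H^1(K,\QZ)=H^2(K,\IZ)\to\Br(k'\otimes K)\to H^2(K,M^\vee).$$
The first map sends a character $\chi$ to $\res(\chi,q)$, where $(\chi,q)\in\Br K$ is the class of the cyclic algebra. By class field theory there is a class $\alpha\in\Br k'$ with invariant $\frac14$ at each of the four places above $q$, and invariant $0$ elsewhere. Over $\IQ_q$ it equals $\res(\chi,q)$ for an unramified character $\chi$ of order $4$. So the image of $\alpha$ lies in $\Sha^2(\IQ,M^\vee)$.

Suppose this image is zero. Then $\alpha=\res(\chi,q)$ for a global character $\chi$, which we may replace by its $2$--primary component. Restriction multiplies the invariant at $v$ by $d_v$. So $(\chi,q)\in\Br\IQ$ has invariant $\frac14$ at $q$, and invariant $0$ or $\frac12$ at every $v\neq5,13,q$. At $5$ and $13$ its invariant is $0$, because $q$ is a $2^i$--th power there for every $i$. These invariants do not add up to zero, contradicting the reciprocity law. Thus $\Sha^2(\IQ,M^\vee)\neq0$.

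It remains to find the order. By Theorem \ref{Thm:3} and \ref{Par:Z}, the dual of $\Sha^2(\IQ,M^\vee)$ is the subgroup $\Shadiv(\IQ,M)$ of $q^\IZ/q^{4\IZ}$. This subgroup does not contain $q$, since $d_2=2$ and $q$ is not a square in $\IQ_2$. So it has order $2$, and is generated by $q^2$.
\end{proof}

\begin{para}
The faulty step in \cite{Jos13} is in the proof of Lemma 5.1. In the notation used there, Maschke's theorem supplies an equivariant retraction $r:V^{\mathfrak d}\to V^{\mathfrak l}$, and it is inferred that
$$V^{\mathfrak l}+(T\cap V^{\mathfrak d})=V^{\mathfrak l}\oplus(\ker r\cap T\cap V^{\mathfrak d}).$$
This equality holds only if $r$ maps $T\cap V^{\mathfrak d}$ into $T$. Averaging over a finite group of order divisible by $\ell$ need not produce such a retraction.
\end{para}

\section{Infinite Tate--Shafarevich groups and Leopoldt's conjecture}\label{Sec:Infinite}

In this section we derive Theorems \ref{Thm:1} and \ref{Thm:2} from one proposition.

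\begin{para}
Let $G_0$ be a semiabelian variety over $k$, and let $P\in G_0(k)^n$ be a column vector whose entries $P_1,\dots,P_n$ are linearly independent over $\IZ$. Following \cite{JP10}, let $Y$ be the constant lattice of integral $n\times n$ matrices of trace zero, and put
$$M_P:=[u:Y\to G_0^n],\qquad u(y)=yP.$$
\end{para}

\begin{prop}\label{Pro:Trace}
Suppose that for every place $v$, the $\IZ_\ell$--span of $P_1,\dots,P_n$ in $G_0(k_v)\hotimes\IZ_\ell$ can be generated by fewer than $n$ elements. Then $\Sha^2(k,M_P^\vee)$ contains $\IQ_\ell/\IZ_\ell$.
\end{prop}

\begin{proof}
Write $M:=M_P$. The class $[P]\in H^0(k,M)=G_0(k)^n/u(Y)$ has infinite order. Indeed, $mP=yP$ forces $y$ to be the scalar matrix $m$, which has trace zero only for $m=0$. By Corollary \ref{Cor:Kummer}, the class $\delta_\ell[P]$ has infinite order too.

Fix a place $v$. By Nakayama's lemma, some $P_j$ is a $\IZ_\ell$--linear combination of the other $P_i$ in $G_0(k_v)\hotimes\IZ_\ell$. So $rP=0$ for a row vector $r\in\IZ_\ell^n$ with $r_j=1$. If $e_j$ denotes the $j$--th standard column vector, the matrix
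$$y:=1-n\,e_jr$$
has trace zero and satisfies $yP=P$. Hence $P$ lies in the $\IZ_\ell$--span of $u(Y)$ in $G_0(k_v)^n\hotimes\IZ_\ell$, and $\delta_\ell[P]$ vanishes at $v$. Thus $\Sha^1(k,\Tell M)$ contains an element of infinite order.

Let $S$ be a finite set of places outside which $\Tell M$ is unramified, and let $\Gamma_S$ be the Galois group of the maximal extension unramified outside $S$. A locally trivial cocycle vanishes on the inertia groups outside $S$, so $\Sha^1(k,\Tell M)\subseteq H^1(\Gamma_S,\Tell M)$. The groups $H^1(\Gamma_S,M[\ell^i])$ are finite by Hermite's theorem. So the $\IZ_\ell$--module $H^1(\Gamma_S,\Tell M)$ is compact and finite modulo $\ell$, hence finitely generated. It follows that $\IZ_\ell$ is a direct summand of $\Sha^1(k,\Tell M)$, and we conclude by Proposition \ref{Pro:Duality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
The elliptic curve $E:y^2+y=x^3-7x+6$ has rank $3$ over $\IQ$ \cite{BGZ85}. Take $G_0=E$, $n=3$ and three independent rational points. The dual of $M_P=[\IZ^8\to E^3]$ is a semiabelian variety $G$, an extension of $E^3$ by $\IG_m^8$.

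We check that each $\IZ_\ell$--module $E(\IQ_v)\hotimes\IZ_\ell$ is generated by two elements; the same then holds for its submodules. For $v=\infty$ it has order at most $2$. For a prime $p$ we have $E(\IQ_p)\cong\IZ_p\times E(\IQ_p)_{\mathrm{tor}}$, and the torsion group is finite and generated by two elements. This settles the case $p\neq\ell$. For $p=\ell$ we need $E(\IQ_\ell)[\ell]$ to be cyclic. For odd $\ell$ this follows from the Weil pairing, as $\mu_\ell\not\subseteq\IQ_\ell$. For $\ell=2$ it holds because $4x^3-28x+25$ has no root in $\IQ_2$, all its roots having valuation $-\frac23$.

So Proposition \ref{Pro:Trace} applies for every $\ell$, and $\Sha^2(\IQ,G)$ contains $\bigoplus_\ell\IQ_\ell/\IZ_\ell=\QZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
Leopoldt's conjecture for $k$ and $\ell$ says that independent units of $k$ remain independent over $\IZ_\ell$ in the finitely generated $\IZ_\ell$--module $U:=\prod_{v|\ell}\cO_v^\ast\hotimes\IZ_\ell$. Suppose it fails for the units $P_1,\dots,P_n$. A unit of infinite order has infinite order in $U$, so $n\geq2$. After raising the $P_i$ to a common power, their $\IZ_\ell$--span in $U$ is torsion free, hence free of rank less than $n$.

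The hypothesis of Proposition \ref{Pro:Trace} for $G_0=\IG_m$ therefore holds at the places above $\ell$. It holds at the other finite places because $\cO_v^\ast\hotimes\IZ_\ell$ is cyclic there, and at the infinite places because $k_v^\ast\hotimes\IZ_\ell$ has order at most $2$. So the 1--motive $M_P^\vee=[\IZ^n\to\IG_m^{n^2-1}]$ has infinite $\Sha^2$.
\end{proof}

\section{Complements and answers to two questions}\label{Sec:Questions}

We end with three consequences of the proofs.

\begin{para}
For an abelian variety $G$, hypothesis (H) served only to find a class $\psi\in H^1(G(\IC),\IQ)$ with trivial annihilator in $\End_{\overline k}(G)\otimes\IQ$. Let $G$ be isogenous over $\overline k$ to $\prod A_i^{e_i}$, where the $A_i$ are simple and pairwise nonisogenous with endomorphism algebras $D_i$. Such a class exists as soon as
$$e_i\leq\dim_{D_i}H^1(A_i(\IC),\IQ)\quad\text{for all }i,$$
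since we may take its $e_i$ components on $A_i^{e_i}$ to be independent over $D_i$. This is the condition under which Banaszak and Kraso\'n detect linear dependence up to torsion \cite{BK11}. Theorem \ref{Thm:3}\,(b) thus holds in this wider range. For example, it holds for the square of an elliptic curve without complex multiplication, whereas by section \ref{Sec:Infinite} it can fail for the cube.
\end{para}

\begin{para}
Question 8.2 of \cite{Jos13} asks whether a rational point of a semiabelian variety must lie in a finitely generated subgroup $X$ if it lies in the closure of $X$ at every finite place. The answer is no. Take $P\in E^3(\IQ)$ and $X=u(Y)$ as in the proof of Theorem \ref{Thm:1}. The closure of $X$ in $E^3(\IQ_p)=\prod_\ell E^3(\IQ_p)\hotimes\IZ_\ell$ is the product of the $\IZ_\ell$--spans of $X$. We have seen that it contains $P$ for every $p$, and that no nonzero multiple of $P$ lies in $X$.
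\end{para}

\begin{para}
Question 8.3 of \cite{Jos13} asks whether Leopoldt's conjecture for $k$ implies that $(\ast)$ is a perfect pairing of finite groups whenever $G$ is a torus. Leopoldt's conjecture holds for $\IQ$, so Theorem \ref{Thm:4} answers this in the negative. We do not know the answer when $(\ast)$ is replaced by the pairing \eqref{Eq:Pairing}.
\end{para}

\end{document}
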